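\documentclass[envcountsect,envcountsame,leqno]{llncs}
\usepackage{amsmath,amssymb}
\usepackage[shortlabels]{enumitem}

\newcommand{\crg}{\mathrm{cr}}
\newcommand{\ins}{\mathrm{ins}}
\newcommand{\inslb}{\mathrm{ins}^\Sigma}
\newcommand{\insapx}{\mathrm{ins}^\mathrm{aprx}}
\newcommand{\hD}{\lfloor\Delta/2\rfloor}
\newcommand{\defend}{\hfill$\diamond$}
\spnewtheorem{defn}[theorem]{Definition}{\bfseries}{\rmfamily}
\spnewtheorem{alg}[theorem]{Algorithm}{\bfseries}{\rmfamily}

\begin{document}
\title{A Short Proof of the Insertion-based\\
Approximation of the Crossing Number}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the \emph{multiple edge insertion} problem (MEI), one embeds a planar graph
$G$ and adds $k$ new edges to it with as few crossings as possible. For
connected $G$ of maximum degree $\Delta$, Chimani and Hlin\v{e}n\'y solved MEI
up to an additive error of $O(\Delta k\log k+k^2)$ and deduced an approximation
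of the crossing number. We give a short proof of their theorem, with the same
running time and with constants at least as good. We cut $G$ into uniquely
embeddable pieces and glue these along faces chosen by independent votes. A
telescoping sum bounds the number of lost votes.
\end{abstract}

\section{Introduction}

The crossing number $\crg(G)$ is the least number of edge crossings with which
a graph $G$ can be drawn in the plane. Computing it is NP-hard even for graphs
that are one edge away from being planar~\cite{CM13}. A standard way to
approximate it is to delete edges until the graph is planar, embed the rest,
and put the deleted edges back; see~\cite{CMS11,CMT20}. The last two steps form
the following problem.

\begin{defn}[Multiple edge insertion, MEI]
Let $G$ be a planar graph and $F$ a set of new edges, each joining two distinct
vertices of~$G$. A \emph{solution} of $\mathrm{MEI}(G,F)$ is a drawing of $G+F$
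in which no two edges of $G$ cross. We write $\ins(G,F)$ for the least number
of crossings in a solution, and put $\inslb(G,F):=\sum_{f\in F}\ins(G,f)$.
Thus $\inslb(G,F)\le\ins(G,F)$.\defend
\end{defn}

Gutwenger, Mutzel and Weiskircher~\cite{GMW05} solved the case $|F|=1$ in
linear time. The general problem is NP-hard~\cite{Zie}, though fixed-parameter
tractable in $|F|$ for biconnected $G$~\cite{CHfpt}. Chuzhoy, Makarychev and
Sidiropoulos~\cite{CMS11} used edge insertion to approximate $\crg(G+F)$.
Chimani and Hlin\v{e}n\'y~\cite{CH} improved their bound by means of the first
additive approximation of MEI. We reprove the main theorem of~\cite{CH} in the
following slightly sharper form.

\begin{theorem}\label{thm:main}
Let $G$ be a connected planar graph of size $n:=|V(G)|+|E(G)|$ and maximum
degree $\Delta$, and let $F$ be a set of $k\ge1$ new edges. In $O(kn+k^2)$
time, Algorithm~\ref{alg:main} finds a solution of $\mathrm{MEI}(G,F)$ whose
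number of crossings $\insapx(G,F)$ satisfies
\begin{equation}\label{eq:sharp}
\insapx(G,F)\le\inslb(G,F)+\lfloor k\log_2(2k-1)\rfloor\cdot\hD+\tbinom k2 .
\end{equation}
In particular,
\begin{align}
\insapx(G,F)&\le\ins(G,F)+2k\lfloor\log_2k\rfloor\cdot\hD+\tbinom k2,
\label{eq:mei}\\
\insapx(G,F)&\le k\hD\cdot\crg(G+F)+2k\lfloor\log_2k\rfloor\cdot\hD+\tbinom k2.
\label{eq:cr}
\end{align}
\end{theorem}

The theorem of~\cite{CH} asserts \eqref{eq:mei}, and \eqref{eq:cr} with its
first term doubled, in the same running time.%
\footnote{The time is written $O(k|V(G)|+k^2)$ in~\cite{CH}. This presumes
$|E(G)|=O(|V(G)|)$, as holds for simple planar graphs. Parallel edges have to
be counted, if only to read the input.}

Two ideas of~\cite{CH} are kept here: the new edges vote on the embedding, and
an edge that loses a vote is repaired by a detour around one vertex.
In~\cite{CH} the votes concern the series, parallel and cut-vertex nodes of a
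decomposition. Each kind of node has its own kind of preference, and auxiliary
spins coordinate neighbouring nodes. Counting the lost votes then takes an
elimination order of the new edges, substitute nodes, a rule for ignoring
preferences, and an amortized analysis. We avoid all of this by three changes.
\begin{itemize}
\item We decompose further, until every piece has a unique embedding up to
mirroring. All pieces can then be treated alike.
\item Every vote selects just one face, at a place where pieces are glued.
Any combination of outcomes can be realized (Lemma~\ref{lem:glue}).
\item We follow each new edge in both directions and record how many ends of
$F$ still lie ahead. The decrease in the logarithm of this number pays for the
lost votes (Lemma~\ref{lem:count}).
\end{itemize}
The last argument is a relative of the heavy path bound of Sleator and
Tarjan~\cite{ST83}. Holm and Rotenberg~\cite{HR20} have used heavy paths, also
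with series and parallel nodes split in advance, to find embeddings that need
only $O(\log n)$ flips per planarity-preserving insertion.

Apart from textbook facts on planar graphs, our proof of \eqref{eq:sharp} and
\eqref{eq:mei} uses only the Hopcroft--Tarjan decomposition. For \eqref{eq:cr}
we add a theorem of Cabello and Mohar on a single inserted edge.

\section{Decompositions and Chains}

Graphs may have parallel edges but no loops, and embeddings are in the sphere.
A \emph{block} is a maximal connected subgraph without a cut vertex of its own.
For an embedding $G_0$ of $G$, let $\ins(G_0,st)$ be the least distance in the
dual graph between a face incident with $s$ and a face incident with~$t$. This
is the number of crossings needed to draw $st$ into~$G_0$.

\subsection{Pieces}

We use the decomposition into \emph{split components}, with its standard
properties. Unlike in an SPQR-tree, triangles and bonds are left unmerged.

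\begin{theorem}[Hopcroft and Tarjan~\cite{HT73}, see also~\cite{GM01}]
\label{thm:split}
For a block $B$ with at least three edges, one can compute in linear time a
tree $T(B)$ whose nodes are graphs on subsets of $V(B)$, called \emph{pieces},
of total size $O(|E(B)|)$, such that:
\begin{enumerate}[(i)]
\item Each piece is a triangle, three parallel edges, or a simple triconnected
graph.
\item Each edge of $B$ lies in exactly one piece. All other edges of pieces are
\emph{virtual}. They form pairs of \emph{twins}, one pair for each edge $SS'$
of $T(B)$. One twin lies in $S$, the other in $S'$, and both have
$V(S)\cap V(S')$ as their set of ends.
\item The pieces containing any given vertex form a subtree.
\item Uniting the pieces of a subtree and deleting the twin pairs of its edges
gives a connected graph without a cut vertex.
\end{enumerate}
\end{theorem}

A block with fewer than three edges is its own single piece.

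Let $e=xy$ be an edge of a piece $S$ of~$B$. If $e$ is virtual, its
\emph{expansion} $G_e$ is formed by the edges of $B$ in the component of
$T(B)-S$ to which $e$ leads. Otherwise $G_e$ is just~$e$. The vertices of $G_e$
other than $x,y$ are \emph{inner}. By (iii) they occur only in that component,
so they belong neither to $S$ nor to the expansion of another edge of~$S$.
By (iv), every vertex of $G_e$ lies on an $x$--$y$ path in~$G_e$. The
\emph{weight} $c(e)$ is the least number of edges separating $x$ from $y$
in~$G_e$.

Choosing such a path for every $e\in E(S)$ gives a subdivision of $S$ in~$G$.
Hence $S$ is planar. By (i) and Whitney's theorem its embedding is unique up to
mirroring, so we may speak of \emph{the} faces of~$S$.

\subsection{Gates and chains}

A \emph{gate} of a block $B$ is a virtual edge of one of its pieces, or a pair
$(B,x)$ with $x\in V(B)$. Within $B$ we treat $(B,x)$ as the vertex~$x$. A
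\emph{face at} a gate $g$ is a face of a piece of $B$ that is incident
with~$g$. For a virtual edge $g$, let $V(g):=V(G_g)$ and let $I(g)$ be the set
of inner vertices of~$G_g$. For $g=(B,x)$, let $V(g):=I(g):=\{x\}$.

\begin{defn}[Chain, cf.~\cite{GMW05,CH}]\label{def:chain}
Let $s\ne t$ be vertices of~$G$. All $s$--$t$ paths use edges of the same
blocks, in the same order, and enter and leave each such block $B$ at the same
vertices $u\ne v$. Let $S_1,\dots,S_m$ be a shortest path in $T(B)$ from a
piece containing $u$ to a piece containing~$v$. It is unique unless several
pieces contain both vertices; then we take the first of these in a fixed
numbering.

Put $a_1:=(B,u)$ and $b_m:=(B,v)$, and for $j<m$ let $b_j\in E(S_j)$ and
$a_{j+1}\in E(S_{j+1})$ be twins. The pair $(a_j,b_j)$ is a \emph{hop} through
$S_j$, with \emph{entry} $a_j$ and \emph{exit} $b_j$. The \emph{chain from $s$
to $t$} is the sequence of all these hops, block after block.\defend
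\end{defn}

A hop determines its piece, and the chain from $t$ to $s$ is the reverse of the
chain from $s$ to~$t$. Among $S_1,\dots,S_m$, only $S_1$ contains $u$ and only
$S_m$ contains~$v$. Hence each of the hops $(a,b)$ in $B$ satisfies
\begin{equation}\label{eq:hop}
u\in I(a),\qquad v\in I(b),\qquad I(b)\cap V(a)=\emptyset .
\end{equation}

\begin{lemma}\label{lem:disjoint}
If $(a,b)$ and $(a,b')$ are hops of any two chains and $b\ne b'$, then
$I(b)\cap I(b')=\emptyset$.
\end{lemma}

\begin{proof}
Let $T_a\subseteq T(B)$ be the subtree of pieces containing $a$; it is a single
piece if $a$ is an edge. The exit $b$ is either a vertex of a piece of $T_a$,
or a virtual edge leading from $T_a$ into a component of $T(B)-T_a$. In the
second case the vertices of $I(b)$ occur only in that component. The same holds
for $b'$, and different edges lead into different components.\qed
\end{proof}

\subsection{A lower bound for single edge insertion}

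A \emph{route} of a hop $(a,b)$ through $S$ is a shortest path in the dual of
$S$, with edge lengths $c(e)$, from a face at $a$ to a face at~$b$. Let
$d(a,b)$ be its length. If $a$ or $b$ is an edge, then a route does not cross
it, since the route may start or end on either side. Let $E(a,b)$ be the union
of the sets $E(G_e)$ over $e\in E(S)\setminus\{a,b\}$. These unions are pairwise
disjoint for the hops of one chain.

The next bound is essentially due to Gutwenger et al.~\cite{GMW05}. We prove it
for our pieces.

\begin{lemma}\label{lem:lower}
The sum of $d(a,b)$ over the chain from $s$ to $t$ is at most $\ins(G,st)$.
\end{lemma}

\begin{proof}
Take an optimal solution for the single edge $st$, and let $C$ be the set of
edges that $st$ crosses. It suffices to show $d(a,b)\le|C\cap E(a,b)|$ for each
hop. Let $S$ be the piece of the hop, and let $B,u,v$ be as in
Definition~\ref{def:chain}. Prolong the curve $st$ along paths of $G-E(B)$ to a
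curve from $u$ to~$v$. Between its ends, this curve meets $B$ only in interior
points of edges of~$C$.

Call $e\in E(S)\setminus\{a,b\}$ \emph{severed} if $C$ separates the ends of
$e$ in $G_e$; in that case $c(e)\le|C\cap E(G_e)|$. For every $e\in E(S)$
choose a path $Q_e\subseteq G_e$ between the ends of $e$ as follows. If $a$ is
an edge, let $Q_a$ pass through $u$, and if $b$ is an edge, let $Q_b$ pass
through~$v$; this is possible by~\eqref{eq:hop}. Let every other $Q_e$ avoid
$C$ unless $e$ is severed.

These paths form a plane subdivision of $S$, which has the faces of~$S$. Our
curve leads from a face at $a$ to a face at $b$, and it crosses $Q_e$ only if
$e$ is severed or $e\in\{a,b\}$. A minimal dual path with these properties
crosses neither $a$ nor~$b$. So $d(a,b)$ is at most the total weight of the
severed edges, which is at most $|C\cap E(a,b)|$.\qed
\end{proof}

\section{MEI Approximation Algorithm}

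\subsection{Gluing the pieces}

Two gates are \emph{linked} if they are twins, or if they are $(B,x)$ and
$(B',x)$ for the same vertex~$x$. In a chain, each exit is linked to the next
entry.

\begin{lemma}\label{lem:glue}
Choose for every gate an arbitrary face at it, called its \emph{port}. In
$O(n)$ time one can find an embedding $G_0$ of $G$, and a map from the faces of
the pieces to the faces of $G_0$, such that:
\begin{enumerate}[(a)]
\item the ports of linked gates have the same image;
\item the two faces at an edge $e$ of a piece have images at dual distance at
most~$c(e)$;
\item any two faces at the same gate have images at dual distance at
most~$\hD$.
\end{enumerate}
\end{lemma}

\begin{proof}
Embed all pieces, and direct the two twins of each pair in the same way. Gluing
two plane graphs along twins, and deleting the twins, merges the face on the
left of either twin with the face on the right of the other. Go down each tree
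$T(B)$ from a root. Mirror each new piece, if necessary, so that the ports of
the twins joining it to its parent lie on opposite sides, and glue it on. This
embeds $B$ and merges the ports of twins.

Now assemble the blocks one at a time, so that each new block $B'$ meets the
part already drawn in a single vertex~$x$. Let $B$ be an earlier block
containing~$x$. Draw $B'$ with the port of $(B',x)$ on the outside, and attach
it at $x$ within the face that contains the port of $(B,x)$. This gives $G_0$.
Map each face of a piece to the face into which it has been merged. Then (a)
holds. Each gluing only splices cyclic edge lists, so the time is linear.

Claim (b) is clear unless $e$ is virtual. In that case, the pieces to which $e$
leads glue to an embedding of $G_e+e'$, where $e'$ is the twin of~$e$. A
minimum cut between the ends of $e$ in $G_e$, together with $e'$, is a minimal
edge cut of $G_e+e'$ and hence a dual cycle. So the two faces at $e'$ are
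joined by a dual path crossing $c(e)$ edges of~$G_e$. The other gluings keep
these dual edges and merge the two faces at $e'$ with those at~$e$.

In (c), both images are incident with a common vertex, namely the gate itself
or one of its ends. Go around this vertex the shorter way.\qed
\end{proof}

\subsection{The approximation algorithm}

\begin{alg}[MEI by voting for ports]\label{alg:main}
The input is $G$ and $F$ as in Theorem~\ref{thm:main}.
\begin{enumerate}[(1)]
\item Decompose $G$ into blocks, and the blocks into pieces.
\item For every $st\in F$, compute the chains from $s$ to $t$ and from $t$
to~$s$. Let $H$ be the multiset of the hops of these $2k$ chains. Fix one route
for each distinct hop, such that the route of $(b,a)$ is the reverse of that of
$(a,b)$.
\item For every gate $a$ that is an entry in $H$, declare a most frequent hop
with entry $a$ the \emph{winner} at $a$, and make the first face of its route
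the port of~$a$. Choose the remaining ports arbitrarily.
\item Compute $G_0$ by Lemma~\ref{lem:glue}.
\item Draw every edge of $F$ along a shortest dual path in $G_0$, such that any
two of them cross at most once.
\end{enumerate}
\end{alg}

Step (5) is possible by the usual exchange of arcs between two curves that
cross twice. Lemma~\ref{lem:draw} below gives a fast implementation.

\subsection{The approximation guarantee}

Let $L$ be the number of members of $H$, with multiplicity, that are not the
winner at their entry. We call them \emph{losers}.

\begin{lemma}\label{lem:repair}
$\sum_{f\in F}\ins(G_0,f)\le\inslb(G,F)+L\cdot\hD$.
\end{lemma}

\begin{proof}
Let $st\in F$. For each hop $(a,b)$ of the chain from $s$ to $t$, walk in the
dual of $G_0$ from the port of $a$ to the first face of the route, then along
the route, and then to the port of~$b$. By Lemma~\ref{lem:glue}(a) these walks
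fit together, and they lead from a face incident with $s$ to one incident
with~$t$. By Lemmas~\ref{lem:glue}(b) and~\ref{lem:lower}, the routes cost at
most $\ins(G,st)$ in total. The move from the port of $a$ is free unless
$(a,b)$ is a loser. The move to the port of $b$ is free unless $(b,a)$, a hop
of the reverse chain, is a loser. Each move costs at most $\hD$ by
Lemma~\ref{lem:glue}(c).\qed
\end{proof}

\begin{lemma}\label{lem:count}
$L\le k\log_2(2k-1)$.
\end{lemma}

\begin{proof}
Call the $2k$ ends of the edges of $F$, with multiplicity, \emph{terminals}.
Each terminal has a unique nearest vertex in each block. For a gate $g$ of a
block $B$, let $\alpha(g)$ count the terminals whose nearest vertex in $B$ is
outside $V(g)$, and let $\beta(g)$ count those for which it is in $I(g)$.
By \eqref{eq:hop} and Lemma~\ref{lem:disjoint}, any distinct hops
$(a,b^1),\dots,(a,b^r)$ satisfy
\begin{equation}\label{eq:branch}
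\beta(b^1)+\dots+\beta(b^r)\le\alpha(a).
\end{equation}
Next, if an exit $b$ is followed in a chain by the entry $a$, then
$\alpha(a)\le\beta(b)$. For twins this holds because $V(B)\setminus V(a)=I(b)$.
For $b=(B,x)$ and $a=(B',x)$, a terminal counted by $\alpha(a)$ can reach $B$
only through $x$, and so is counted by $\beta(b)$.

Let $(a_1,b_1),\dots,(a_m,b_m)$ be one of our $2k$ chains, from $s$ to~$t$.
Since $\alpha(a_1)$ does not count $s$ and $\beta(b_m)$ counts $t$, we obtain
\[
2k-1\ge\alpha(a_1)\ge\beta(b_1)\ge\alpha(a_2)\ge\dots\ge\beta(b_m)\ge1 .
\]
Give each hop $(a,b)$ the \emph{price} $\log_2\big(\alpha(a)/\beta(b)\big)$.
The prices along a chain telescope to at most $\log_2(2k-1)$. Thus the total
price of $H$ is at most $2k\log_2(2k-1)$, and it remains to show that it is at
least~$2L$.

Fix a gate~$a$. Divide the members of $H$ with entry $a$ into groups, putting
the $i$-th copy of each hop into the $i$-th group. As the winner is most
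frequent, a group of size $r\ge1$ consists of the winner and $r-1$ losers. Its
$r$ ratios $\beta(b)/\alpha(a)$ have sum at most $1$ by \eqref{eq:branch}, and
hence product at most~$r^{-r}$. So the price of the group is at least
$r\log_2r\ge2(r-1)$; the last inequality is clear for $r\ge4$ and is checked
directly for $r=1,2,3$. Summing over all groups and all gates finishes the
proof.\qed
\end{proof}

The edges of $F$ cross each other at most $\binom k2$ times, so the two lemmas
give~\eqref{eq:sharp}. Inequality \eqref{eq:mei} follows from
\begin{equation}\label{eq:floor}
\lfloor k\log_2(2k-1)\rfloor\le2k\lfloor\log_2k\rfloor .
\end{equation}
For $k=1,2,3$ this reads $0\le0$, $3\le4$ and $6\le6$. For $k\ge4$ we have
$\log_2(2k-1)<\lfloor\log_2k\rfloor+2\le2\lfloor\log_2k\rfloor$.

\subsection{Runtime of Algorithm~\ref{alg:main}}

Steps (1) and (4) take $O(n)$ time, as does finding one chain. The route of a
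hop $(a,b)$ depends only on the weights $c(e)$ with $e\ne a,b$. By the duality
of cuts and cycles, $c(e)$ is found by embedding $G_e+e$ and running a
breadth-first search (BFS) between the two faces at $e$ that does not
cross~$e$. The route is then found by a BFS in which the dual edge of $e$ is
replaced by a path of length $c(e)\le|E(G_e)|$. As the sets $E(a,b)$ along a
chain are disjoint, this takes $O(n)$ time per chain. We always search
deterministically from the lower-numbered gate, so that equal or opposite hops
get the same route. The votes are counted by bucket sort. Hence steps (1)--(4)
take $O(kn)$ time.

Step (5) concerns a fixed embedding and is independent of everything above. It
is treated in a remark in~\cite{CH}. We supply details, using standard
lexicographic tie-breaking and the path ordering method of Bereg, Holroyd,
Nachmanson and Pupyrev~\cite{BHNP}.

\begin{lemma}\label{lem:draw}
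Step (5) can be carried out in $O(kn+k^2)$ time.
\end{lemma}

\begin{proof}
Number the dual edges $e_1,e_2,\dots$ For each $st\in F$, find a closest pair
of faces $\varphi,\psi$ incident with $s,t$, respectively. Among the shortest
$\varphi$--$\psi$ paths $P$, take the unique one minimizing
$\sum_{e_i\in P}2^i$. Its subpaths are minimizers too. So if two chosen paths
share two vertices, they share the subpath between them.

To find $P$ in $O(n)$ time, form the union of all shortest $\varphi$--$\psi$
paths, directed and layered by the distance from~$\varphi$. Scan its edges by
decreasing number. Delete the current edge unless it is the only one left in
its layer, and then repeatedly delete vertices other than $\varphi,\psi$ that
lack an incoming or an outgoing edge. Every remaining edge stays on a remaining
$\varphi$--$\psi$ path, so an edge is kept exactly when it cannot be avoided.

Extend each path to $s$ and $t$ by two private edges. Thicken the dual vertices
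to discs and the used edges to ribbons. We process the discs one by one,
keeping one ribbon for each distinct section of a path between consecutive
unprocessed discs or ends. To process $D$, split each ribbon $R$ ending there
lengthwise, into one strip for each ribbon $R'$ in which a path of $R$
continues. Join corresponding strips by chords of $D$ to form the new ribbons.
Order the strips of $R$ according to the positions of the ribbons $R'$ around
$D$, so that the chords leaving $R$ do not cross each other.

Two paths now cross at most once in $D$, and not at all if they shared a ribbon
at~$D$. They did share one if they have another unprocessed disc in common.
Hence they can cross only in the last of their common discs to be processed.

With bucket sort, processing $D$ takes time linear in the number of paths
through it. Reading the splits backwards gives the order of the paths along
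every dual edge, in $O(kn)$ time overall. Finally, sweep the boundary of each
disc with a list of open chords. A chord being closed crosses just the open
chords that were opened after it. This produces each of the at most
$\binom k2$ crossings in constant time.\qed
\end{proof}

\section{Crossing Number Approximations}

Since \eqref{eq:sharp} refers to $\inslb(G,F)$, a result on one inserted edge
is enough to pass to the crossing number. The following theorem sharpens a
bound of Hlin\v{e}n\'y and Salazar~\cite{HS06}.

\begin{theorem}[Cabello and Mohar~\cite{CM11}]
If $G$ is a planar graph of maximum degree $\Delta$ and $f$ is a new edge, then
$\ins(G,f)\le\hD\cdot\crg(G+f)$.
\end{theorem}

For $f\in F$ we have $\crg(G+f)\le\crg(G+F)$, and therefore
\[
\inslb(G,F)\le k\hD\cdot\crg(G+F).
\]
Together with \eqref{eq:sharp} and \eqref{eq:floor}, this gives \eqref{eq:cr}
and completes the proof of Theorem~\ref{thm:main}.

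\section{Conclusions}

The additive approximation of MEI rests on two facts: the ports can be chosen
independently of each other, and chains that part at a gate head for disjoint
sets of terminals. Our count roughly halves the $\Delta k\log k$ term
of~\cite{CH}. Its order cannot be improved in a comparison with $\inslb(G,F)$,
because Chimani and Hlin\v{e}n\'y~\cite{CH} construct instances with
$\ins(G,F)-\inslb(G,F)=\Omega(\Delta k\log k+k^2)$. An asymptotically smaller
error would therefore require a better lower bound on $\ins(G,F)$.

\end{document}
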